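# Sharp large deviations for translations on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Mor proved a sub-Gaussian upper bound for large deviations of Birkhoff sums along an exponentially mixing, Ad-diagonalizable translation of a semisimple homogeneous space $G/\Gamma$. We determine the deviation probabilities up to a bounded factor, uniformly from the central limit range to deviations of linear size. The rate function is analytic, and Cramér's expansion holds. The same results hold on every expanding horosphere. We also prove a local limit theorem. The observables are bounded Hölder functions, and diagonalizability is not needed. The results for the invariant measure extend to all probability-preserving actions with a spectral gap.

## 1. Introduction

### 1.1. Previous results

Let $G$ be a nontrivial connected semisimple real Lie group, $\Gamma$ a lattice, and $m$ the invariant probability measure on $X=G/\Gamma$. For $a\in G$ and $\varphi:X\to\mathbb R$, put
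$$S_N=S_N\varphi=\sum_{j=0}^{N-1}\varphi\circ a^j .$$
Call $a$ *exponentially mixing* if, for some $c>0$ and some $L^2$ Sobolev norm $\mathcal S$ of order at least one,
$$\Big|\int(\psi_1\circ a^n)\psi_2\,dm-m(\psi_1)m(\psi_2)\Big|\ll e^{-cn}\mathcal S(\psi_1)\mathcal S(\psi_2)\qquad(\psi_i\in C_c^\infty(X),\ n\ge0).\tag{1.1}$$

The best large deviation result known to us in this setting is due to Kim and Mor [KM, Theorem 1.2]. If $a$ is exponentially mixing, $\operatorname{Ad}(a)$ is diagonalizable over $\mathbb R$, and $\varphi\in C_c^\infty(X)$, then
$$m\big(|S_N-Nm(\varphi)|>\varepsilon N\big)\le e^{-c_\varphi\varepsilon^2N}\qquad(0<\varepsilon<1,\ N\gg_\varphi\varepsilon^{-2}).\tag{1.2}$$
The constant $c_\varphi$ depends on the support of $\varphi$ and on a high Sobolev norm. Their proof also gives upper bounds for certain measures on horospheres, and Mirzadeh [Mi] transferred (1.2) to equidistributing translates. These results give no lower bounds and do not identify the exponential rate.

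Earlier upper bounds are due to Dolgopyat [D2] for compact partially hyperbolic systems and to Khayutin [Kh] at non-Archimedean places. Central limit theorems are proved in [LB, BG]. Le Borgne and Pène [LP] obtained the rate $N^{-1/2}$ on compact quotients of $\mathrm{SL}_d(\mathbb R)$. For time integrals along Anosov flows on compact manifolds, sharp large deviations are due to Waddington [W]. Transfer operator methods for particular partially hyperbolic systems on compact manifolds appear in [T, TZ, CF].

### 1.2. Setting

Write $\mathfrak g=\mathfrak h^+\oplus\mathfrak g^0\oplus\mathfrak h^-$ for the sums of the generalized eigenspaces of $\operatorname{Ad}(a)$ with eigenvalues of modulus $>1$, $=1$ and $<1$. Assume $\mathfrak h^+\ne0$. The subgroups $H=H^+=\exp\mathfrak h^+$ and $H^-=\exp\mathfrak h^-$ are nilpotent. They generate a connected normal subgroup $L$. Its Lie algebra $\mathfrak l$ is the sum of the simple ideals of $\mathfrak g$ that meet $\mathfrak h^+$ nontrivially. All these groups are unimodular.

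Fix an inner product on $\mathfrak g$ and $\chi>0$ with $\|\operatorname{Ad}(a^{\mp1})|_{\mathfrak h^\pm}\|\le e^{-\chi}$. Give $G$, $L$ and $H^\pm$ the associated right-invariant metrics. Write $|g|$ for the distance from $g$ to the identity in the group under consideration.

From now on $(X,m)$ is any standard probability space with a Borel measure-preserving action of $G$. Our hypothesis is:

**(SG)** The representation of $L$ on $L^2_0(X,m)$ has no almost invariant vectors.

For example, (SG) holds for every ergodic action of a simple group with property (T). It also holds whenever (1.1) does, by Proposition 4 below.

Fix $0<\alpha\le1$. For a Borel function $f:X\to\mathbb C$, put
$$\|f\|_\alpha=\sup|f|+\sup_{x\in X,\ e\ne g\in L}\frac{|f(gx)-f(x)|}{|g|^\alpha}.$$
An *admissible law* $\mathbb P$, with expectation $\mathbb E$, is one of the following.

* The measure $m$.
* When $X=G/\Gamma$, the law $\mathbb P_{x,\psi}$ of $ux$. Here $x\in X$ is arbitrary, and $u\in H$ has a compactly supported Lipschitz probability density $\psi$. In statements about these laws, $\|\cdot\|_\alpha$ is defined with $G$ in place of $L$, so it is the usual Hölder norm.

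### 1.3. Results

In Theorems 1–3 we assume (SG), and $\varphi$ is real with $m(\varphi)=0$ and $\|\varphi\|_\alpha\le1$. The constants $c,r>0$ and $\theta\in(0,1)$ depend only on the action, $a$ and $\alpha$. We write $\Phi$ for the standard normal distribution function.

**Theorem 1 (sharp large deviations).** *The limit $\sigma^2=\lim N^{-1}\int S_N^2\,dm$ exists, and the following hold.*

*(a) For all $N\ge1$ and $\varepsilon>0$, we have $m(|S_N|>\varepsilon N)\le2e^{-c\varepsilon^2N}$.*

*(b) Suppose $\sigma>0$, and put $\varepsilon_0=c\sigma^4$. There is an analytic, strictly convex function $I$ on $[-\varepsilon_0,\varepsilon_0]$, with $I(\varepsilon)=\varepsilon^2/(2\sigma^2)+O(|\varepsilon|^3)$, which has the following property. For every admissible $\mathbb P$, uniformly in $0\le\varepsilon\le\varepsilon_0$ and $N\ge N_0$,*
$$\mathbb P(S_N>\varepsilon N)\asymp\frac{e^{-NI(\varepsilon)}}{1+\varepsilon\sqrt N},\tag{1.3}$$
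$$\frac{\mathbb P(S_N>\varepsilon N)}{1-\Phi(\varepsilon\sqrt N/\sigma)}=e^{-N\left(I(\varepsilon)-\varepsilon^2/(2\sigma^2)\right)}\Big(1+O\big(\varepsilon+N^{-1/2}\big)\Big).\tag{1.4}$$
*Moreover, $\sup_y|\mathbb P(S_N\le y\sigma\sqrt N)-\Phi(y)|\ll N^{-1/2}$.*

*(c) If $\sigma=0$, then $\mathbb P(|S_N|>y)\ll e^{-cy}$ for every admissible $\mathbb P$, uniformly in $N$ and $y>0$.*

*In (b) and (c), $N_0$ and the implied constants may depend on $\varphi$ and $\mathbb P$.*

Lower tails follow by replacing $\varphi$ with $-\varphi$. Theorem 1 is deduced from the next result.

**Theorem 2 (analytic pressure).** *There is a holomorphic function $\Lambda$ on $\{|z|<r\}$, real on the real axis, with $|\Lambda|\le1$, $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=\sigma^2$, such that for every admissible $\mathbb P$,*
$$\mathbb E\,e^{zS_N}=e^{N\Lambda(z)}\big(\Psi_{\mathbb P}(z)+O_{\mathbb P}(\theta^N)\big)\qquad(|z|<r,\ N\ge0).$$
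*The function $\Psi_{\mathbb P}$ is bounded and holomorphic, and it is positive on $(-r,r)$.*

Call $\varphi$ *aperiodic* if, for every real $t\ne0$, the operator $v\mapsto e^{it\varphi}\,v\circ a$ has no eigenfunction in $L^2(m)$.

**Theorem 3 (local limit theorem).** *If $\varphi$ is aperiodic, then $\sigma>0$, and for every admissible $\mathbb P$ and every bounded interval $J$,*
$$\sup_{y\in\mathbb R}\Big|\sigma\sqrt{2\pi N}\;\mathbb P(S_N\in y+J)-|J|\,e^{-y^2/(2\sigma^2N)}\Big|\longrightarrow0 .$$
*If $X=G/\Gamma$, $L=G$ and $H^1(X,\mathbb Z)=0$, then $\varphi$ is aperiodic if and only if $\sigma>0$. This applies to $\mathrm{SL}_d(\mathbb R)/\mathrm{SL}_d(\mathbb Z)$ for $d\ge3$.*

**Proposition 4.** *If $X=G/\Gamma$ and (1.1) holds, then $\mathfrak h^+\neq0$ and (SG) holds.*

Thus Theorem 1(a) contains (1.2), with a constant that depends on $\varphi$ only through a Hölder norm. The main new statements are the matching bounds (1.3), the expansion (1.4), and Theorems 2 and 3. A restriction on $\varepsilon$ in (b) is necessary for our class of observables. Section 9 gives an example in which the exponential rate does not exist at a larger $\varepsilon$.

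### 1.4. Method

We study the operators $F\mapsto e^fF\circ a$ in an anisotropic norm modelled on those of Gouëzel and Liverani [GL]. We replace their supremum over leaves by an $L^2$ average. As a result, we need no compactness, non-divergence or cusp estimates.

The difficulty is that $a$ does not contract the central directions. As in Dolgopyat's method [D1], we use the non-integrability of $H^+$ and $H^-$. Here it enters through the smoothing effect of repeated convolution, in the spirit of Ricci and Stein [RS]. At scale $\delta$ this gains a power of $\delta$ in time $O(\log(1/\delta))$, which outweighs the growth caused by a small weight. Bounded frequencies are controlled by (SG).

## 2. An anisotropic norm

Put $\beta=\alpha/2$. For $u\in H$ write $u_n=a^{-n}ua^n$. In Sections 2–5, $s$ denotes an element of $H^-$ with $0<|s|\le1$. For $n\ge0$,
$$d(u_n,u'_n)\le e^{-\chi n}d(u,u'),\qquad |a^nsa^{-n}|\le e^{-\chi n}|s|.$$
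Let $B_R$ be the closed ball of radius $R$ about $e$ in $H$. Fix a smooth probability density $\eta$ on $H$, supported in a small neighbourhood of $e$ inside $B_1$.

For a finite measure, or an integrable density, $\mu$ on a subgroup of $G$, put
$$\tau(\mu)F(x)=\int F(gx)\,d\mu(g).$$
Then $\tau(\mu)\tau(\mu')=\tau(\mu'*\mu)$. The norm of $\tau(\mu)$ on $L^2$ is at most the total variation $\|\mu\|$.

A *test function* is a function on $H$ that is supported in $B_1$ and has $C^\beta$ norm at most $1$. For $F\in L^2(m)$ define
$$MF(x)=\sup_{\psi\text{ test}}\Big|\int_H\psi(u)F(ux)\,du\Big|,$$
$$|F|_+=\|MF\|_2,\qquad |F|_-=\sup_s|s|^{-\beta}|F\circ s-F|_+,\qquad\|F\|=|F|_++|F|_-.$$
The first supremum can be taken over a countable uniformly dense set, so $MF$ is measurable. Minkowski's inequality and testing against $\eta$ give
$$|m(F)|\ll|F|_+\ll\|F\|_2.\tag{2.1}$$

Let $f$ be complex, with $\|f\|_\alpha\le A$ and $|\operatorname{Re}f|\le\kappa$. In Sections 2–5, implied constants may depend on $A$, but not otherwise on $f$ or $\kappa$. Put
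$$\mathcal L_fF=e^f\,F\circ a,\qquad W_n=e^{S_nf},\qquad\text{so that}\qquad\mathcal L_f^nF=W_n\,F\circ a^n.$$

**Lemma 2.1.** *Uniformly in $x,s,n$, the following bounds hold for functions of $u\in B_1$:*
$$\|f(sux)-f(ux)\|_{C^\beta}\ll\|f\|_\alpha|s|^\beta,\tag{2.2}$$
$$\|W_n(u_nx)\|_{C^\beta}\ll e^{\kappa n},\qquad\|W_n(su_nx)-W_n(u_nx)\|_{C^\beta}\ll e^{\kappa n}|s|^\beta.\tag{2.3}$$
*Moreover, $\|wF\|\ll\|w\|_\alpha\|F\|$ for all $w$ and $F$.*

*Proof.* The function in (2.2) is bounded by $\|f\|_\alpha|s|^\alpha$. Its $\alpha$-Hölder seminorm is $O(\|f\|_\alpha)$, because conjugation by $s$ is uniformly Lipschitz. Now use $\min(|s|,d)^\alpha\le|s|^\beta d^\beta$.

Since $a^ju_nx=u_{n-j}a^jx$, the function $S_nf(u_nx)$ has $\alpha$-Hölder seminorm at most $A\sum_{j<n}e^{-\chi\alpha(n-j)}\ll1$. This gives the first bound in (2.3). Apply (2.2) with $a^jsa^{-j}$ in place of $s$ and sum over $j$. It follows that $S_nf(su_nx)-S_nf(u_nx)$ has $C^\beta$ norm $O(|s|^\beta)$. Exponentiating gives the second bound.

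For the last assertion, absorb $w(ux)$ into the test function to get $|wF|_+\ll\|w\|_\alpha|F|_+$. Do the same, using (2.2), in the identity
$$(wF)\circ s-wF=(w\circ s)(F\circ s-F)+(w\circ s-w)F.\qquad\square$$

Let $G'$ be $H$ or $L$, let $\phi\in C_c(G')$, and let $\nu$ be a compactly supported probability measure on $H$. For bounded $W$, left invariance of Haar measure gives
$$\int_{G'}\phi(g)W(gx)F(a^ngx)\,dg=\int_{G'}\int_H\phi(u_ng)\,W(u_ngx)\,F(ua^ngx)\,d\nu(u)\,dg.\tag{2.4}$$

Put $D=\dim L$. A *$\delta$-bump* is a function on $L$ that is supported in $\{|g|\le C\delta\}$, is bounded by $C\delta^{-D}$, and has Lipschitz constant at most $C\delta^{-D-1}$. Here $C$ is a fixed, sufficiently large constant.

**Lemma 2.2.** *Suppose that $u\mapsto W(u_nx)$ has $C^\beta(B_1)$ norm at most $1$ for every $x$. Then:*

*(a) $|W\,F\circ a^n|_+\ll|F|_+$.*

*(b) $\|\tau(\phi)(W\,F\circ a^n)\|_2\ll|F|_+$ for every $\delta$-bump $\phi$ with $e^{-\chi n}\le\delta\le1$.*

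*Proof.* Use (2.4) with $d\nu=\eta\,du$, and consider the function $u\mapsto\eta(u)\phi(u_ng)W(u_ngx)$.

In (a), $\phi$ is a test function on $H$. The function above has $C^\beta$ norm $O(1)$ and vanishes unless $g\in B_2$. Hence $M(W\,F\circ a^n)(x)\ll\int_{B_2}MF(a^ngx)\,dg$.

In (b), it has $C^\beta$ norm $O(\delta^{-D})$ and vanishes unless $|g|\le(C+1)\delta$. Hence the left side of (2.4) is $\ll\delta^{-D}\int_{|g|\le(C+1)\delta}MF(a^ngx)\,dg$.

In both cases take $L^2$ norms and use the invariance of $m$. $\square$

With $s'=a^nsa^{-n}$ we have
$$(\mathcal L_f^nF)\circ s-\mathcal L_f^nF=(W_n\circ s-W_n)\,F\circ a^n+(W_n\circ s)\,(F\circ s'-F)\circ a^n.\tag{2.5}$$
Lemmas 2.1 and 2.2(a) therefore give
$$|\mathcal L_f^nF|_+\ll e^{\kappa n}|F|_+,\qquad|\mathcal L_f^nF|_-\ll e^{\kappa n}\big(|F|_++e^{-\chi\beta n}|F|_-\big).\tag{2.6}$$

**Mollifiers.** Let $Y$ be a random element of $\mathfrak l$ with a smooth density supported near $0$. For $0<\delta\le1$, let $\phi_\delta$ be the density of $\exp(\delta Y)$ on $L$. Put $P_\delta=\tau(\phi_\delta)$ and $\phi_\delta^s(g)=\phi_\delta(sgs^{-1})$. Then $P_\delta\to1$ strongly on $L^2$ as $\delta\to0$. The functions
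$$\phi_\delta,\qquad\phi^s_\delta,\qquad|s|^{-1}(\phi_\delta^s-\phi_\delta),\qquad\delta^{-1}(\phi_{\delta^2}*\phi_\delta-\phi_\delta)\tag{2.7}$$
are $\delta$-bumps. For the first three this is seen in exponential coordinates, since $\phi_\delta^s$ is the density of $\exp(\delta\operatorname{Ad}(s^{-1})Y)$. For the last, use the mean value theorem and the bound $O(\delta^{-D-j})$ for the derivatives of $\phi_\delta$ of order $j\le2$.

A change of variables gives
$$(P_\delta v)\circ s-P_\delta v=\tau(\phi_\delta^s)(v\circ s-v)+\tau(\phi_\delta^s-\phi_\delta)v.\tag{2.8}$$
Define the stronger norm
$$\|v\|_*=\|v\|_2+\sup_s|s|^{-\beta}\|v\circ s-v\|_2 .$$
Then
$$\|P_\delta v\|_*\ll\|v\|_*,\qquad\|W_n\|_*\ll e^{\kappa n},\qquad\|P_\delta\mathcal L_f^nF\|_*\ll e^{\kappa n}\|F\|\quad\text{if }e^{-\chi n}\le\delta.\tag{2.9}$$
The first bound follows from (2.8), and the second from (2.3). For the third, insert (2.5) into (2.8) and apply Lemma 2.2(b) to each term.

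Finally, put
$$\mathcal V=\{v\in L^2:\ \|v\|_2\le1,\ \|v\circ g-v\|_2\le|g|\text{ for all }g\in L\}.$$
For $0<|g|\le1$, the functions $\phi_\delta$ and $|g|^{-1}(\phi_\delta(\cdot\,g^{-1})-\phi_\delta)$ are $O_\delta(1)$ multiples of $1$-bumps. Lemma 2.2(b), with $n=0$ and $W=1$, gives a constant $C_\delta$ such that
$$P_\delta F\in C_\delta|F|_+\cdot\mathcal V.\tag{2.10}$$

## 3. High frequencies

The following lemma does not use (SG).

**Lemma 3.1.** *There is $c_0\in(0,1]$ such that $|v-P_\delta v|_+\ll\delta^{c_0}\|v\|_*$ for all $v$ and all $0<\delta\le1$.*

*Proof.* Assume $\|v\|_*=1$ and put $w=v-P_\delta v$, so that $\|w\|_*\ll1$. Let $Y^\pm\in\mathfrak h^\pm$ have smooth even densities supported in the unit balls. For $0<\rho\le1$, let $E_\pm$ be the operator $\tau$ of the law of $\exp(\rho Y^\pm)$. These are self-adjoint contractions of $L^2$.

We have $\|w-E_-w\|_2\ll\rho^\beta$. We also have $|w-E_+w|_+\ll\rho^\beta$. Indeed, translating a test function on the left by an element of $B_\rho$ changes it by at most $\rho^\beta\mathbf 1_{B_2}$. By (2.1),
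$$|w|_+\ll\rho^\beta+\|E_+E_-w\|_2 .$$
The operator $E=E_-E_+^2E_-$ is positive. For fixed $k$, Jensen's inequality for its spectral measure gives
$$\|E_+E_-w\|_2^{2k}=\langle Ew,w\rangle^k\le\|w\|_2^{2k-2}\langle E^kw,w\rangle\ll\|E^kw\|_2.$$

Let
$$\Theta:\mathbb R^q=(\mathfrak h^-\times\mathfrak h^+\times\mathfrak h^+\times\mathfrak h^-)^k\to L$$
be the product of the exponentials of the $4k$ components. Then $E^k=\tau(\mu)$ with $\mu=\Theta_*(p_\rho\,dy)$. The density $p_\rho$ is smooth, is supported in a fixed ball $\Omega$, and satisfies $|p_\rho|+|\nabla p_\rho|\ll\rho^{-q-1}$. Since $E^kw=\tau(\mu-\phi_\delta*\mu)v$,
$$|w|_+\ll\rho^\beta+\|\mu-\phi_\delta*\mu\|^{1/(2k)}.\tag{3.1}$$

As $k$ varies, the images of the maps $\Theta$ cover $L$. By Sard's theorem we may fix $k$ so that $\Theta$ is a submersion at some point. Let $T(y):\mathbb R^q\to\mathfrak l$ be its differential, in the trivialization by right-invariant vector fields. The function $\Delta=\det(TT^*)\ge0$ is real analytic and not identically zero. The standard sublevel set estimate for analytic functions gives $b\in(0,1]$ with
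$$\operatorname{Leb}\{y\in\Omega:\Delta(y)\le2t\}\ll t^b\qquad(0<t\le1).$$
Choose a smooth $\zeta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\mu_1=\Theta_*(\zeta(\Delta/t)p_\rho\,dy)$. Then $\|\mu-\mu_1\|\ll\rho^{-q-1}t^b$.

Let $Z\in\mathfrak l$ be a unit vector, viewed as a right-invariant vector field. The analytic vector field $V=T^*\operatorname{adj}(TT^*)Z$ on $\mathbb R^q$ satisfies $TV=\Delta Z$. For $\xi\in C_c^\infty(L)$, integration by parts gives
$$\Big|\int Z\xi\,d\mu_1\Big|=\Big|\int(\xi\circ\Theta)\operatorname{div}\big(\Delta^{-1}\zeta(\Delta/t)p_\rho V\big)\,dy\Big|\ll\rho^{-q-1}t^{-2}\|\xi\|_\infty.$$
So left translation by $\exp(\lambda Z)$ moves $\mu_1$ by $O(|\lambda|\rho^{-q-1}t^{-2})$ in total variation. Therefore
$$\|\mu-\phi_\delta*\mu\|\ll\rho^{-q-1}(t^b+\delta t^{-2}).$$
Take $t=\delta^{1/3}$ and $\rho^{q+1}=\delta^{b/6}$. The right side is then $O(\delta^{b/6})$, and (3.1) proves the lemma. $\square$

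**Corollary 3.2.** *If $e^{-\chi k}\le\delta^2$ and $i\ge0$, then*
$$|(P_{\delta^2}-P_\delta)\mathcal L_f^kF|_+\ll\delta^{c_0}e^{\kappa k}\|F\|,\qquad|(P_{\delta^2}-P_\delta)W_i|_+\ll\delta^{c_0}e^{\kappa i}.$$

*Proof.* Write
$$P_{\delta^2}-P_\delta=(1-P_\delta)P_{\delta^2}+\tau(\phi_{\delta^2}*\phi_\delta-\phi_\delta)$$
and apply this to $\mathcal L_f^kF$. The first term is bounded by Lemma 3.1 and (2.9). The second has $L^2$ norm $O(\delta e^{\kappa k}|F|_+)$, by (2.7) and Lemma 2.2(b). For $W_i$, apply Lemma 3.1 at the scales $\delta$ and $\delta^2$ and use (2.9). $\square$

## 4. Bounded frequencies

Let $f_0$ be purely imaginary with $\|f_0\|_\alpha<\infty$, so that $\mathcal L_{f_0}$ is unitary on $L^2$. Put $\Pi F=m(F)\mathbf 1$. We consider two cases.

* **Case I:** $f_0=0$. We put $Q_f=\mathcal L_f-\Pi$.
* **Case II:** $\mathcal L_{f_0}$ has no eigenfunction in $L^2$. We put $Q_f=\mathcal L_f$.

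Case II is needed only for Theorem 3.

We use Moore's form of the Mautner phenomenon [Mo]. In a unitary representation of a connected semisimple Lie group, a vector fixed by $\exp(\mathbb RZ)$ is fixed by the whole group, provided that $\operatorname{ad}Z$ is nilpotent and $Z$ has a nonzero component in each simple ideal. In particular, $H$-fixed vectors are $L$-fixed. By (SG), $H$ acts ergodically on $X$.

**Lemma 4.1.** *In both cases, $\omega_p:=\sup_{v\in\mathcal V}|Q_{f_0}^pv|_+\to0$ as $p\to\infty$.*

*Proof.* For $u\in H$ define
$$\vartheta(u,x)=\exp\sum_{i\ge1}\big(f_0(a^{-i}ux)-f_0(a^{-i}x)\big),\qquad U(u)v(x)=\vartheta(u,x)\,v(ux).$$
The $i$-th term of the series is $O(e^{-\chi\alpha i}|u|^\alpha)$. The operators $U(u)$ are unitary and strongly continuous in $u$. Direct substitution gives
$$U(u)U(u')=U(u'u),\qquad\mathcal L_{f_0}U(u)=U(u_1)\mathcal L_{f_0}.\tag{4.1}$$
Write $U(\nu)=\int U(u)\,d\nu(u)$. In Case I this is $\tau(\nu)$.

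Fix a compactly supported probability measure $\nu$ on $H$, and apply (2.4) with a test function $\psi$. As $p\to\infty$,
$$\psi(u_ph)=\psi(h)+o(1),\qquad W_p(u_phx)=W_p(hx)\,\vartheta(u,a^phx)+o(1),$$
uniformly in $\psi$, $h$, $x$ and $u\in\operatorname{supp}\nu$. For large $p$ only $h\in B_2$ contributes. Hence
$$|\mathcal L_{f_0}^pv|_+\le C\|U(\nu)v\|_2+o(1)\|v\|_2,\tag{4.2}$$
where $C$ is independent of $\nu$, and the $o(1)$ is independent of $v$.

Since $H$ is amenable, there are compactly supported probability measures $\nu_k$ on $H$ that are asymptotically left invariant in total variation. By the mean ergodic theorem, $U(\nu_k)$ converges strongly to the projection onto the $U(H)$-fixed vectors. Also $\|U(\nu_k)U(\nu_j)-U(\nu_k)\|\to0$ for fixed $j$. So every bounded sequence $v_k$ in $L^2$ satisfies
$$\|U(\nu_k)v_k\|_2\le\|U(\nu_j)v_k\|_2+o(1)\qquad(k\to\infty).\tag{4.3}$$

*Case I.* For $p\ge1$ we have $Q_0^pv=(v-m(v))\circ a^p$, and $v-m(v)\in\mathcal V$. By (4.2), it suffices to show that
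$$e_k:=\sup_{v\in\mathcal V}\|\tau(\nu_k)v-m(v)\|_2\to0.\tag{4.4}$$
Suppose not. Along a subsequence there are then $v_k\in\mathcal V$ of mean zero with $\|\tau(\nu_k)v_k\|_2\ge\epsilon>0$.

The positive definite functions $g\mapsto\langle v_k\circ g^{-1},v_k\rangle$ on $L$ are bounded and equicontinuous. Pass to a locally uniform limit, and let $(\pi,v_\infty)$ be the cyclic unitary representation it defines. This representation is weakly contained in $L^2_0(X)$; see [BHV, Appendix F].

By (4.3), $\|\int\pi(u^{-1})v_\infty\,d\nu_j(u)\|\ge\epsilon$ for every $j$. By the mean ergodic theorem, $\pi$ has a nonzero $H$-fixed vector. By Moore's theorem this vector is $L$-fixed. Thus the trivial representation of $L$ is weakly contained in $L^2_0(X)$, contradicting (SG).

*Case II.* If $v,v'$ are $U(H)$-fixed, then $v\overline{v'}$ is $H$-invariant, hence constant. So the fixed space has dimension at most one. By (4.1) it is invariant under $\mathcal L_{f_0}$, which has no eigenfunction. The fixed space is therefore zero, and $U(\nu_k)\to0$ strongly. By (4.2), it suffices to show that this convergence is uniform on $\mathcal V$.

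Suppose instead that $v_k\in\mathcal V$ and that $\|U(\nu_k)v_k\|_2$ is bounded away from zero along a subsequence. For $v\in\mathcal V$ and $K\ge1$, the truncation $v^K=v\min(1,K/|v|)$ lies in $\mathcal V$. So does $|v-v^K|=(|v|-K)_+$, and its mean is at most $1/K$. By (4.4),
$$\|U(\nu_k)(v-v^K)\|_2\le\big\|\tau(\nu_k)|v-v^K|\big\|_2\le K^{-1}+e_k.$$
Fix $K$ large, pass to a weak limit $v$ of $v_k^K$, and replace $v_k$ by $(v_k^K-v)/2$. The set $\mathcal V$ is closed, convex and symmetric, and $U(\nu_k)v\to0$. So for some $\epsilon>0$ we may assume
$$v_k\in\mathcal V,\qquad|v_k|\le K,\qquad v_k\to0\text{ weakly},\qquad\|U(\nu_k)v_k\|_2\ge2\epsilon.$$

Fix $j$ and $n$. By (4.3) and weak convergence, we can choose $w_1,\dots,w_n$ among the $v_k$ with $\|U(\nu_j)w_i\|_2\ge\epsilon$ and $|\langle w_i,w_l\rangle|\le n^{-2}$ for $i\ne l$.

For each $x$, the number $U(\nu_j)w_i(x)$ is the inner product in $L^2(\nu_j)$ of $u\mapsto w_i(ux)$ with the unit vector $\overline{\vartheta(\cdot,x)}$. The sum of the squared moduli of these numbers is at most the norm of the Gram matrix of the functions $u\mapsto w_i(ux)$. Thus
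$$\sum_i|U(\nu_j)w_i(x)|^2\le K^2+\sum_{i\ne l}|\tau(\nu_j)(w_i\overline{w_l})(x)|.$$
Since $w_i\overline{w_l}\in2K\mathcal V$, integration gives $n\epsilon^2\le K^2+1+2Kn^2e_j$. Letting $j\to\infty$ and then $n\to\infty$ gives a contradiction. $\square$

## 5. The spectral estimate

**Proposition 5.1.** *In Cases I and II there are $r,K>0$ and $\theta\in(0,1)$, depending on $f_0$, such that*
$$\|Q_f^n\mathbf 1\|\le K\theta^n\qquad(n\ge0,\ \|f-f_0\|_\alpha\le r).$$

*Proof.* Take $A=\|f_0\|_\alpha+1$ and $\gamma=\min(1,c_0\chi/16)$. We will choose $r,\epsilon\in(0,\gamma]$ and $K\ge1$. The implied constants below do not depend on these three numbers. We may take $\kappa=r$.

Put $F_n=Q_f^n\mathbf 1$ for $n\ge0$, and $F_n=0$ for $n<0$. Then $F_n=\mathcal L_fF_{n-1}+b_n$ with constants $b_n$. Here $b_0=1$ and $b_n=0$ for $n<0$. For $n\ge1$, we have $b_n=-m(F_{n-1})$ in Case I and $b_n=0$ in Case II. For every $k\ge1$,
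$$F_n=\mathcal L_f^kF_{n-k}+\sum_{i=0}^{k-1}b_{n-i}W_i.\tag{5.1}$$

Let $n\ge0$, and assume that
$$\|F_j\|\le Ke^{-\epsilon j}\quad\text{for all }j\le n.\tag{5.2}$$
By (2.1), $|b_j|\ll Ke^{-\epsilon j}$ for $j\le n$. For $0<\delta\le1/2$, take $k=\lceil2\chi^{-1}\log(1/\delta)\rceil$ in (5.1). Then $e^{2\gamma k}\ll\delta^{-c_0/4}$, and Corollary 3.2 gives
$$|(P_{\delta^2}-P_\delta)F_n|_+\ll\delta^{c_0}(k+1)e^{2\gamma k}Ke^{-\epsilon n}\ll\delta^{c_0/2}Ke^{-\epsilon n}.$$
Sum this over the scales $\delta,\delta^2,\delta^4,\dots$. Since $P_{\delta'}F_n\to F_n$ in $L^2$ as $\delta'\to0$, we obtain
$$|F_n-P_\delta F_n|_+\ll\delta^{c_0/2}Ke^{-\epsilon n}.\tag{5.3}$$

The powers of $Q_{f_0}$ satisfy (2.6) with $\kappa=0$. In Case I this is because $Q_0^p=\mathcal L_0^p-\Pi$ for $p\ge1$. Using also (2.10) and Lemma 4.1, we get, for every $F$,
$$\begin{aligned}\|Q_{f_0}^{2p}F\|&\ll|Q_{f_0}^pF|_++e^{-\chi\beta p}\|F\|\\&\ll|F-P_\delta F|_++(C_\delta\omega_p+e^{-\chi\beta p})\|F\|.\end{aligned}$$
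By Lemma 2.1 and (2.6), the operators $Q_f$ are uniformly bounded for $\|\cdot\|$, and $\|Q_f-Q_{f_0}\|\ll r$. Hence $\|Q_f^{2p}-Q_{f_0}^{2p}\|\le C'_pr$. Together with (5.3), this gives
$$\|F_{n+2p}\|\le\Big[C\big(\delta^{c_0/2}+C_\delta\omega_p+e^{-\chi\beta p}\big)+C'_pr\Big]Ke^{-\epsilon n}.$$

Choose $\delta$, then $p$, then $r$, so that the bracket is at most $1/2$. Next choose $\epsilon$ with $e^{2p\epsilon}\le2$. Then (5.2) implies $\|F_{n+2p}\|\le Ke^{-\epsilon(n+2p)}$. Finally, choose $K$, uniformly in $f$, so that $\|F_j\|\le Ke^{-\epsilon j}$ for $j<2p$. Induction proves the proposition with $\theta=e^{-\epsilon}$. $\square$

We pass to individual horospheres by Margulis's thickening argument, as in [KlM].

**Lemma 5.2.** *After decreasing $r$ and increasing $\theta<1$, independently of $\mathbb P$, we have*
$$|\mathbb E\,Q_f^n\mathbf 1|\ll_{\mathbb P,f_0}\theta^n\qquad(\|f-f_0\|_\alpha\le r)$$
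*for every admissible $\mathbb P$. For fixed $\psi$, the constant for $\mathbb P_{x,\psi}$ is uniform for $x$ in compact sets.*

*Proof.* For $\mathbb P=m$, use (2.1). Otherwise put $\ell_x(F)=\int\psi(u)F(ux)\,du$. A partition of unity on $\operatorname{supp}\psi$ shows that $x\mapsto\ell_x(F)$ has $L^2$ norm $\ll_\psi|F|_+$.

For $g\in G$ near $e$ and $u$ near $\operatorname{supp}\psi$, write
$$ug=\exp(Y(u,g))\,h_g(u),\qquad Y(u,g)\in\mathfrak g^0\oplus\mathfrak h^-,\quad h_g(u)\in H.$$
These maps are smooth, $\|Y(u,g)\|\ll_\psi|g|$, and $h_g$ is within $O_\psi(|g|)$ of the identity in $C^1$. So $h_g$ moves the measure $\psi\,du$ by $O_\psi(|g|)$ in total variation. The positive powers of $\operatorname{Ad}(a)$ grow at most polynomially on $\mathfrak g^0\oplus\mathfrak h^-$. Since $f$ is now Hölder in all directions,
$$|\ell_{gx}(W_n)-\ell_x(W_n)|\ll_\psi(1+n)^Ce^{rn}|g|^\alpha.$$
The $b_j$ are bounded. So by (5.1) with $k=n+1$, the same estimate holds for $F_n$, with $C+1$ in place of $C$.

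Let $d=\dim G$. Average over $|g|\le\rho_0\theta^{n/d}$, where $\rho_0$ is small in terms of $\psi$ and the injectivity radius at $x$. Cauchy–Schwarz and Proposition 5.1 give
$$|\ell_x(F_n)|\ll_{\psi,\rho_0}\theta^{n/2}+(1+n)^{C+1}\big(e^r\theta^{\alpha/d}\big)^n.$$
It suffices to take $r$ with $e^r\theta^{\alpha/d}<1$. $\square$

## 6. Proof of Theorem 2

Apply Case I with $f=z\varphi$. Put $q_n(z)=m(F_n)$ and $p_n(z)=\mathbb EF_n$. These functions are holomorphic and are $O(\theta^n)$ for $|z|\le r$, uniformly in $\varphi$. By (5.1),
$$F_n=W_n-\sum_{j<n}q_jW_{n-1-j}.$$
Set $q(z,\zeta)=\sum_nq_n(z)\zeta^n$ and $p(z,\zeta)=\sum_np_n(z)\zeta^n$. For small $|\zeta|$, the identity above gives
$$\sum_{N\ge0}\zeta^N\,\mathbb Ee^{zS_N}=\frac{p(z,\zeta)}{1-\zeta q(z,\zeta)}.\tag{6.1}$$

Fix $1<R<1/\theta$. We have $q_0=1$, and $q_n(0)=0$ for $n\ge1$. By the Schwarz lemma, $|q(z,\zeta)-1|\ll|z|$ on $|\zeta|\le R$.

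Decrease $r$ so that $|\zeta q-\zeta|\le(R-1)/2$ on this disc. The denominator in (6.1) then has modulus at least $(R-1)/2$ on $|\zeta|=R$. By Rouché's theorem it has exactly one zero $\zeta(z)$ in the disc, and this zero is simple. It is holomorphic in $z$, is real for real $z$, and equals $1+O(|z|)$.

Put $\Lambda(z)=-\log\zeta(z)$. Decrease $r$ so that $|\Lambda|\le1$ and $|\zeta(z)|\le R^{1/2}$. The residue theorem on $|\zeta|\le R$ gives
$$\Psi_N(z):=e^{-N\Lambda(z)}\,\mathbb Ee^{zS_N}=\Psi_{\mathbb P}(z)+O_{\mathbb P}(R^{-N/2}).$$
This is the required expansion, with $R^{-1/2}$ as the new $\theta$. The function $\Psi_{\mathbb P}$ is holomorphic, being a uniform limit of the $\Psi_N$. The case $N=0$ shows that it is bounded. So the $\Psi_N$ are bounded uniformly in $N$ and $\varphi$. Also $\Psi_N(0)=1$.

Now differentiate at $0$ and use Cauchy's estimates. For $\mathbb P=m$ we get $0=N\Lambda'(0)+O(1)$, so $\Lambda'(0)=0$. It follows that
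$$\int S_N^2\,dm=N\Lambda''(0)+O(1),\qquad\mathbb ES_N=O_{\mathbb P}(1)\quad\text{for every admissible }\mathbb P.\tag{6.2}$$

It remains to prove positivity on an interval that does not depend on $\mathbb P$. Since $\Psi_m(z)=1+O(|z|)$, for $\mathbb P=m$ it suffices to decrease $r$.

For horospherical laws, fix a nonzero $\varphi_0\in C_c^\infty(X)$ with $\varphi_0\ge0$. By the uniformity in Lemma 5.2, we may decrease $r$ so that $\Psi_{\mathbb P_{y,\eta}}\ge1/2$ on $(-r,r)$ for all $y\in\operatorname{supp}\varphi_0$.

Given $x$ and $\psi$, choose a Lipschitz probability density $\psi'$ with compact support in $\{\psi>0\}$. Apply (6.2) to $\mathbb P_{x,\psi'}$ and a multiple of $\varphi_0-m(\varphi_0)$. The expectation of $S_N\varphi_0$ then tends to infinity. Hence there are arbitrarily large $n$, and $h\in\operatorname{supp}\psi'$, with $y=a^nhx\in\operatorname{supp}\varphi_0$.

Fix such an $n$, so large that $\psi$ is bounded below on $\{u_nh:u\in B_1\}$. Restricting the integral to this set gives, for real $|z|<r$,
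$$\int e^{zS_{N+n}}\,d\mathbb P_{x,\psi}\ge c'\int e^{zS_N}\,d\mathbb P_{y,\eta},$$
with $c'>0$ independent of $N$. Divide by $e^{N\Lambda(z)}$ and let $N\to\infty$. This gives $\Psi_{\mathbb P_{x,\psi}}(z)>0$. $\square$

## 7. Proofs of Theorems 1 and 3

In this section $s$ is a real parameter. The existence of $\sigma^2$ follows from (6.2).

**Proof of Theorem 1(a).** Take $\mathbb P=m$. On a disc $|z|\le r_1$ independent of $\varphi$ and $N$, we have $|\Psi_N-1|\le1/2$. On this disc, $\log\int e^{zS_N}dm$ is holomorphic, is $O(N)$, and vanishes to second order at $0$. It is therefore $O(N|z|^2)$.

For real $|s|>r_1$, the bound $|S_N|\le N$ gives $\log\int e^{sS_N}dm\le Ns^2/r_1$. Thus $\int e^{sS_N}dm\le e^{CNs^2}$ for all real $s$. Apply Markov's inequality with $s=\pm\varepsilon/(2C)$. $\square$

**Proof of Theorem 1(b).** We use Cramér's change of measure. By Cauchy's estimates, $\Lambda''$ and $\Lambda'''$ are bounded on $|z|\le3r/4$, uniformly in $\varphi$. So for a small constant $c'$, the number $s_0=c'\sigma^2$ is at most $r/2$, and $\sigma^2/2\le\Lambda''\le2\sigma^2$ on $[-s_0,s_0]$.

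For $|\varepsilon|\le s_0\sigma^2/2$, let $s=s(\varepsilon)\in[-s_0,s_0]$ solve $\Lambda'(s)=\varepsilon$, and put
$$I(\varepsilon)=s\varepsilon-\Lambda(s).$$
Then $I$ is analytic, $I''=1/\Lambda''(s)>0$, and $s=\varepsilon/\sigma^2+O(\varepsilon^2)$. The stated expansion of $I$ follows.

Let $\varepsilon\ge0$, and define
$$d\mathbb P_s=\frac{e^{sS_N}\,d\mathbb P}{\mathbb Ee^{sS_N}},\qquad V=\sqrt{N\Lambda''(s)},\qquad\Xi=\frac{S_N-\varepsilon N}{V}.$$
For large $N$, Theorem 2 gives $\Psi_N\asymp1$ on $[0,s_0]$. The characteristic function of $\Xi$ under $\mathbb P_s$ is
$$\frac{\Psi_N(s+it/V)}{\Psi_N(s)}\exp\Big(N\big[\Lambda(s+it/V)-\Lambda(s)-it\Lambda'(s)/V\big]\Big).$$
The first factor is $1+O(|t|/\sqrt N)$, and the exponent is $-t^2/2+O(|t|^3/\sqrt N)$. Hence, for a small $c_1>0$ and $|t|\le c_1\sqrt N$, this function differs from $e^{-t^2/2}$ by
$$O\big(N^{-1/2}(|t|+|t|^3)e^{-t^2/4}\big).$$
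Esseen's inequality [P, Chapter V] says that a distribution function $F$ with characteristic function $\widehat F$ satisfies
$$\sup|F-\Phi|\ll T^{-1}+\int_{-T}^T|\widehat F(t)-e^{-t^2/2}|\,\frac{dt}{|t|}.$$
Taking $T=c_1\sqrt N$, we get, uniformly in $s$,
$$\sup_y|\mathbb P_s(\Xi\le y)-\Phi(y)|\ll N^{-1/2}.\tag{7.1}$$
The case $s=0$ is the last assertion of (b).

Put $\lambda=sV$. Undoing the change of measure gives
$$\mathbb P(S_N>\varepsilon N)=\Psi_N(s)\,e^{-NI(\varepsilon)}\,\mathcal E,\qquad\mathcal E=\int_{\{\Xi>0\}}e^{-\lambda\Xi}\,d\mathbb P_s.\tag{7.2}$$
The function $e^{-\lambda y}\mathbf 1_{y>0}$ has total variation at most $2$. So (7.1) gives $\mathcal E=\mathcal R(\lambda)+O(N^{-1/2})$, where
$$\mathcal R(\lambda)=\int_0^\infty e^{-\lambda y}\,d\Phi(y)=e^{\lambda^2/2}(1-\Phi(\lambda))\asymp\frac1{1+\lambda}.$$

Since $\lambda\ll\sqrt N$, we have $\mathcal R(\lambda)\gg N^{-1/2}$. For a large constant $K$ and all large $N$, (7.1) also gives
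$$\mathcal E\ge e^{-\lambda K/\sqrt N}\,\mathbb P_s(0<\Xi\le K/\sqrt N)\gg N^{-1/2}.$$
Thus $\mathcal E$ and $\mathcal R(\lambda)$ are both $\gg N^{-1/2}$, and they differ by $O(N^{-1/2})$. Hence $\mathcal E\asymp\mathcal R(\lambda)$. Since $\lambda\asymp\varepsilon\sqrt N$, this proves (1.3).

We also have $\mathcal E=\mathcal R(\lambda)(1+O(\varepsilon+N^{-1/2}))$ and $\Psi_N(s)=1+O(\varepsilon)$. Finally, $\lambda=e^{O(\varepsilon)}\varepsilon\sqrt N/\sigma$ and $|\lambda\mathcal R'(\lambda)|\ll\mathcal R(\lambda)$, so
$$\mathcal R(\lambda)=\mathcal R(\varepsilon\sqrt N/\sigma)(1+O(\varepsilon)).$$
Substituting in (7.2) proves (1.4). $\square$

**Proof of Theorem 1(c).** By (6.2), $\|S_N\|_2$ is bounded. So $\int e^{itS_N}dm=1+O(|t|)$ uniformly in $N$. For small real $t$, all positive powers of $e^{\Lambda(it)}$ then lie within $1/2$ of $1$. This forces $e^{\Lambda(it)}=1$, and so $\Lambda\equiv0$. Theorem 2 now gives $\mathbb Ee^{\pm rS_N/2}\ll1$, and Markov's inequality finishes the proof. $\square$

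**Proof of Theorem 3.** Suppose $\sigma=0$. Then $S_N$ is bounded in $L^2$, and a weak limit point $g$ of its Cesàro means satisfies $\varphi=g-g\circ a$. So $e^{itg}$ is an eigenfunction of $\mathcal L_{it\varphi}$. Thus aperiodicity implies $\sigma>0$.

Let $\varphi$ be aperiodic. Let $\xi$ be continuous and integrable, with compactly supported Fourier transform. Then
$$\mathbb E\,\xi(S_N-y)=\frac1{2\pi}\int\widehat\xi(t)e^{-ity}\,\mathbb Ee^{itS_N}\,dt.$$
By Theorem 2, $|\mathbb Ee^{itS_N}|\ll e^{-N\sigma^2t^2/4}$ on a small interval $|t|\le t_0$. On the rest of the support of $\widehat\xi$, the function $\mathbb Ee^{itS_N}$ is uniformly exponentially small, by Lemma 5.2 in Case II and compactness. Rescale $t$ by $\sqrt N$ and use dominated convergence. Uniformly in $y$,
$$\sigma\sqrt{2\pi N}\,\mathbb E\,\xi(S_N-y)-e^{-y^2/(2\sigma^2N)}\int\xi\longrightarrow0.$$
The function $\mathbf 1_J$ has majorants and minorants $\xi$ of this kind whose integrals are arbitrarily close to $|J|$ (the Beurling–Selberg functions [V]). This proves the limit.

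Now let $X=G/\Gamma$, $L=G$, $H^1(X,\mathbb Z)=0$ and $\sigma>0$. Suppose that $v$ is an eigenfunction of $\mathcal L_{it\varphi}$ with $t\ne0$. By (4.1),
$$\|U(u)v-v\|_2=\|U(u_n)v-v\|_2\to0.$$
So $v$ is $U(H)$-fixed. We may therefore assume $|v|=1$, and then $\|v\circ u-v\|_\infty\ll|u|^\alpha$ for $u\in H$. The same argument for the inverse operator gives this bound for $u\in H^-$.

The function $g\mapsto\|v\circ g-v\|_\infty$ is symmetric and subadditive. So it is small on $\Theta(O)\Theta(O)^{-1}$, where $\Theta$ is the map from Lemma 3.1 and $O$ is a small neighbourhood of $0$. This set is a neighbourhood of $e$, because the analytic function $\Delta$ does not vanish identically on $O$. Hence $P_\delta v\to v$ in $L^\infty$, and $v$ has a continuous version.

Since $H^1(X,\mathbb Z)=0$, we can write $v=e^{iw}$ with $w$ real and continuous. As $X$ is connected, $t\varphi+w\circ a-w$ is constant. So $S_N-Nb$ is tight under $m$ for some constant $b$. This contradicts the central limit theorem in Theorem 1(b).

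For $d\ge3$, the fundamental group of $\mathrm{SL}_d(\mathbb R)/\mathrm{SL}_d(\mathbb Z)$ is a finite central extension of the perfect group $\mathrm{SL}_d(\mathbb Z)$. So $H^1(X,\mathbb Z)=0$ in that case. $\square$

## 8. Proof of Proposition 4

Suppose $\mathfrak h^+=0$. Since $\det\operatorname{Ad}(a)=1$, all eigenvalues have modulus one, and $\mathcal S(\psi\circ a^n)$ grows at most polynomially. Taking $\psi_1=\psi$ and $\psi_2=\psi\circ a^n$ in (1.1) shows that every real $\psi\in C_c^\infty(X)$ is constant. This is absurd, so $\mathfrak h^+\ne0$.

Below, $v_i=\psi_i-m(\psi_i)$ with real $\psi_i\in C_c^\infty(X)$. The constants $c,C>0$ may change from line to line.

*Step 1: horospherical averages.* Let $Y\in\mathfrak g^0\oplus\mathfrak h^-$ have a smooth density supported near $0$, and let $u$ be independent of $Y$ with density $\eta$. Let $\phi$ be the density of $\exp(\rho Y)u$ on $G$, where $0<\rho\le1$. Polynomial growth on $\mathfrak g^0\oplus\mathfrak h^-$ gives
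$$\|(\tau(\phi)-\tau(\eta))(v_1\circ a^n)\|_2\ll\rho(1+n)^C\mathcal S(\psi_1).$$
For $\xi\in C_c(X)$, the function $\tau(\phi)^*\xi$ lies in $C_c^\infty(X)$ and has Sobolev norm $O(\rho^{-C}\|\xi\|_2)$. By (1.1) and duality,
$$\|\tau(\phi)(v_1\circ a^n)\|_2\ll\rho^{-C}e^{-cn}\mathcal S(\psi_1).$$
Take $\rho=e^{-cn/(2C)}$, and let $\eta^{(n)}$ be the law of $a^nua^{-n}$. We obtain
$$\|\tau(\eta^{(n)})v_1\|_2=\|\tau(\eta)(v_1\circ a^n)\|_2\ll e^{-cn}\mathcal S(\psi_1).\tag{8.1}$$

*Step 2: decay along a copy of $\mathfrak{sl}_2$.* The hyperbolic Jordan component of $\operatorname{Ad}(a)|_{\mathfrak l}$ is $\exp(\operatorname{ad}Z)$, with $Z$ in a closed Weyl chamber of a maximal split abelian subalgebra $\mathfrak a\subset\mathfrak l$. So $\mathfrak h^+$ is a sum of positive restricted root spaces.

For each simple restricted root $\alpha_i$, take an $\mathfrak{sl}_2$-triple $(X_i,Z_i,Y_i)$ in $\mathfrak l_{\alpha_i}\times\mathfrak a\times\mathfrak l_{-\alpha_i}$. For $i\ne j$ we have $[X_i,Y_j]=0$, since $\alpha_i-\alpha_j$ is not a root. The $Z_i$ form a basis of $\mathfrak a$, so there is $Z_0=\sum t_iZ_i$ with $\alpha_i(Z_0)=2$ for all $i$. Then $(\sum X_i,\,Z_0,\,\sum t_iY_i)$ is an $\mathfrak{sl}_2$-triple; this is the usual principal construction. Let $G_0\subset L$ be the corresponding connected subgroup, and put $b_t=\exp(tZ_0)$.

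For $u\in H$, invariance of $m$ gives
$$\int v_1(b_tx)v_2(x)\,dm=\int v_1(ub_tx)\,v_2(b_t^{-1}ub_tx)\,dm.$$
For $u\in\operatorname{supp}\eta^{(n)}$ and $t\ge0$ we have $|b_t^{-1}ub_t|\ll e^{Cn-2t}$. Average over $\eta^{(n)}$ with $n=\lfloor t/C\rfloor$, and use (8.1):
$$|\langle v_1\circ b_t,v_2\rangle|\ll e^{-ct}\mathcal S(\psi_1)\mathcal S(\psi_2).$$
Every $g\in G_0$ has a Cartan decomposition $g=k_1b_{t(g)}k_2$, with $t(g)\ge0$ and $\operatorname{Ad}(k_i)$ in a fixed compact group. Therefore
$$|\langle v_1\circ g,v_1\rangle|\ll_{v_1}e^{-c\,t(g)}.$$

*Step 3: the gap.* Choose $g_1,g_2\in G_0$ whose images in $\mathrm{PSL}_2(\mathbb R)$ freely generate a Schottky group. Then $t(w)\ge c\,l(w)-C$ for each word $w$ in $g_1,g_2$, where $l(w)$ is its reduced length.

Let $\mu$ be uniform on $\{g_1^{\pm1},g_2^{\pm1}\}$. Each step of the associated random walk increases $l$ by one with conditional probability at least $3/4$, and otherwise decreases it by one. For small $c>0$ it follows that
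$$\langle\tau(\mu)^{2k}v_1,v_1\rangle\ll_{v_1}\theta_0^{2k},\qquad\theta_0=\tfrac34e^{-c}+\tfrac14e^c<1.$$
The operator $\tau(\mu)$ is self-adjoint, so the spectral measure of $v_1$ is supported in $[-\theta_0,\theta_0]$. The functions $v_1$ span a dense subspace of $L^2_0$. Hence $\tau(\mu)$ has norm at most $\theta_0$ on $L^2_0$, which excludes almost invariant vectors. $\square$

## 9. The restriction on $\varepsilon$ is necessary

Let $X=\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\mathbb Z)$ and $a=\operatorname{diag}(2,1/2)$, which is exponentially mixing [KlM]. Let $h(x)=\max(0,-\log\lambda_1(x))$, where $\lambda_1(x)$ is the length of a shortest nonzero vector of the lattice $x$. Then $h$ is Lipschitz, and $m(h>t)=\frac3\pi e^{-2t}$ for $t\ge0$.

Choose an increasing bi-Lipschitz bijection $g$ of $[0,\infty)$ such that $g^{-1}(y)/y$ has lower limit $1$ and upper limit $2$ as $y\to\infty$. The function $\varphi_1=g\circ h\circ a-g\circ h$ is bounded and Lipschitz, and it is an $L^2$ coboundary. For some $c>0$ and all large $N$,
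$$m(S_N\varphi_1>y)\asymp e^{-2g^{-1}(y)}\qquad(0\le y\le cN).$$
The upper bound holds because $S_N\varphi_1\le g\circ h\circ a^N$. For the lower bound, apply (1.1) to smooth minorants of the indicators of $\{h>g^{-1}(y)+C\}$ and $\{h<1\}$, with $C$ large. These can be chosen nonnegative and compactly supported, with bounded Sobolev norms, and with integrals $\gg e^{-2g^{-1}(y)}$ and $\gg1$ respectively.

Fix $0<\varepsilon<c/2$. Let $\varphi_2$ be Lipschitz, with mean zero, positive asymptotic variance, and $|\varphi_2|\le\varepsilon/10$. One can centre and rescale a smooth nonnegative bump of height one and small radius $\rho$. Indeed, its covariance at time zero is $\asymp\rho^3$, every other covariance is at least $-O(\rho^6)$, and (1.1) makes the times beyond $O(\log(1/\rho))$ negligible.

The function $\varphi=\varphi_1+\varphi_2$ has $\sigma>0$. Since $|S_N\varphi-S_N\varphi_1|\le\varepsilon N/10$,
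$$\liminf_{N\to\infty}\frac1N\log m(S_N\varphi>\varepsilon N)\le-3.6\,\varepsilon<-2.2\,\varepsilon\le\limsup_{N\to\infty}\frac1N\log m(S_N\varphi>\varepsilon N).$$
So no exponential rate exists at this $\varepsilon$.
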